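\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{addendum}{Addendum}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title[Sub-solutions from convex envelopes]{$C^{1,1}$ critical
sub-solutions of the Hamilton-Jacobi equation from convex envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\medskip
\noindent R\'esum\'e: Nous red\'emontrons le th\'eor\`eme de Bernard sur
l'existence et la densit\'e des sous-solutions $C^{1,1}$. Il suffit de
prendre deux enveloppes euclidiennes, qui ne d\'ependent pas du hamiltonien.
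Ni lagrangien, ni flot, ni semi-groupe de Lax-Oleinik n'interviennent.
\medskip\hrule\medskip
\noindent Abstract: We reprove Bernard's theorem on the existence and density
of $C^{1,1}$ sub-solutions. It suffices to take two Euclidean envelopes, which
do not depend on the Hamiltonian. No Lagrangian, flow or Lax-Oleinik
semi-group is involved.
\medskip\hrule\bigskip

Throughout, $M$ is a smooth closed manifold and $H:T^*M\to\Rm$ is a Tonelli
Hamiltonian: it is $C^2$, it is superlinear in the fibres, and
$\partial^2_{pp}H$ is positive definite everywhere. Given $c\in\Rm$, a
sub-solution of
\begin{equation}\tag{HJ}
H(x,du_x)=c
\end{equation}
is a Lipschitz function $u$ on $M$ with $H(x,du_x)\leq c$ almost everywhere.
A function is $C^{1,1}$ when its differential exists everywhere and is
Lipschitz. This note gives an elementary proof of the main theorem of
Bernard's paper \cite{B07}:

\begin{thmA}
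Every sub-solution of (HJ) is a uniform limit of $C^{1,1}$ sub-solutions of
(HJ). In particular, a $C^{1,1}$ sub-solution exists as soon as a
sub-solution does.
\end{thmA}

The least $c$ for which sub-solutions exist is Ma\~n\'e's critical value
$\alpha(H)$, and the sub-solutions at this level are called critical.
Convolution raises the level slightly, so it provides smooth sub-solutions
when $c>\alpha(H)$, see \cite{CIPP}, but not in the critical case. There,
Fathi and Siconolfi \cite{FS} reached the class $C^1$, and Bernard the class
$C^{1,1}$, which cannot be improved to $C^2$.

Bernard regularizes with the two Lax-Oleinik semi-groups of $H$. His proof
rests on the existence and regularity of action-minimizing curves, on the
description of sub-solutions in terms of the action, on the semi-concavity of
the action and its super-differentials, and on the identification of the
semi-groups, for short times, with the transport of Lagrangian graphs by the
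Hamiltonian flow. The later treatments known to us, such as
\cite{B12,DS,CCH}, also go through these semi-groups. In discrete time,
Zavidovique \cite{Z} deduced the analogous theorem from Ilmanen's insertion
lemma, see also \cite{BZ}. Bernard remarks in \cite{B10} that Theorem A does
not seem to follow easily from that lemma.

We replace all of this theory by one observation. In Euclidean space,
\emph{a Tonelli Hamiltonian is convex along the differential of a steep
paraboloid}. Indeed, the second derivative of $y\mapsto H(y,q-Ky)$ in a
direction $e$ is
$$
\partial^2_{xx}H(e,e)-2K\,\partial^2_{xp}H(e,e)+K^2\,\partial^2_{pp}H(e,e),
$$
which is positive for large $K$ as long as $(y,q-Ky)$ stays in a fixed compact
set. So the inequality $H\leq c$ spreads, without loss, from the points where
such a paraboloid touches a sub-solution to their convex hull. As a result,
the semi-concave and semi-convex envelopes of a sub-solution are
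sub-solutions. Taking one after the other gives a $C^{1,1}$ function.

The envelopes, and their properties collected in Lemma \ref{env}, are known.
Their composition is a form of the Lasry-Lions regularization \cite{LL}: it is
a mixed compensated convex transform of Zhang \cite{Zh}, and it is the
operator $R_t$ of \cite{B10}. The regularity of convex envelopes goes back to
\cite{GR,KK}, and Fathi and Zavidovique \cite{FZ} used it to prove Ilmanen's
lemma. Carrying a differential inequality from contact points to a convex
envelope is the method of Alvarez, Lasry and Lions \cite{ALL}. Gassiat and
Gess \cite[Section 5]{GG} use it, after adding a quadratic function, to
propagate semi-convexity along evolution equations. What we believe to be new
is that these envelopes preserve the sub-solutions of every Tonelli
Hamiltonian at the same level $c$ (Proposition \ref{key}), and the resulting
proof of Theorem A.

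The other results of \cite{B07} are recovered as well. Say that $u$ is strict
on an open set $W\subset M$ if it is a sub-solution for $H+V$, where
$V:M\to[0,\infty)$ is smooth and positive on $W$. Since $H+V$ is again
Tonelli, Theorem A contains:

\begin{addendum}
A sub-solution which is strict on $W$ is a uniform limit of $C^{1,1}$
sub-solutions which are strict on $W$.
\end{addendum}

Let $\Gamma_u\subset T^*M$ denote the graph of $du$. Bernard describes the
Aubry set as follows.

\begin{thmB}
Exactly one non-empty compact set $\tilde\mA\subset H^{-1}(\alpha(H))$
satisfies these three conditions:
\begin{enumerate}
\item The Hamiltonian flow preserves $\tilde\mA$.
\item $\tilde\mA\subset\Gamma_u$ for every $C^1$ critical sub-solution $u$.
\item Some $C^{1,1}$ critical sub-solution is strict on $M\setminus\mA$, where
$\mA$ is the projection of $\tilde\mA$ to $M$.
\end{enumerate}
\end{thmB}

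Section \ref{sec:env} contains the whole proof of Theorem A. Besides calculus,
it uses only the theorems of Rademacher and Ascoli, Jensen's inequality, the
separation of a point from a compact convex set, and an embedding of $M$ with
a tubular neighbourhood. Section \ref{sec:aubry} checks that Theorem B still
follows. Appendix \ref{sec:ex} shows that the positivity of
$\partial^2_{pp}H$ is needed.

\section{The envelopes and sub-solutions}\label{sec:env}

We first work in the Euclidean space $\Rm^N$, identified with its dual. For
$K>0$, a function $f:\Rm^N\to\Rm$ is $K$-semi-convex if $f+K|\cdot|^2/2$ is
convex, and $K$-semi-concave if $-f$ is $K$-semi-convex. The envelopes of a
Lipschitz function $u:\Rm^N\to\Rm$ are
$$
E_Ku:=\sup\{f:\ f\leq u,\ f\text{ is $K$-semi-convex}\}
\quad\text{and}\quad
\breve E_Ku:=-E_K(-u).
$$
We write $u^\epsilon=u*\rho_\epsilon$, where $\rho_\epsilon$ is a smooth
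probability density supported in the ball of radius $\epsilon$ around $0$.

\begin{lem}\label{env}
Let $u$ be $\ell$-Lipschitz. Then $w=E_Ku$ is $K$-semi-convex and
$\ell$-Lipschitz, and $u-\ell^2/(2K)\leq w\leq u$. If moreover $u$ is
$K$-semi-concave, then $w$ is $C^{1,1}$.
\end{lem}

\begin{proof}
For each $x$, the function $y\mapsto u(x)-\ell^2/(2K)-K|y-x|^2/2$ is
$K$-semi-convex and is at most $u(x)-\ell|y-x|\leq u(y)$. This gives the
bounds on $w$, which is $K$-semi-convex as a supremum of such functions.

For $h\in\Rm^N$, the function $w(\cdot+h)-\ell|h|$ is $K$-semi-convex and lies
below $u$, hence below $w$. So $w$ is $\ell$-Lipschitz. If $u$ is
$K$-semi-concave, the same reasoning applies to
$\frac12\big(w(\cdot+h)+w(\cdot-h)-K|h|^2\big)$. Together with the
semi-convexity of $w$, it gives
$$
|w(x+h)+w(x-h)-2w(x)|\leq K|h|^2 .
$$
The smooth functions $w^\epsilon$ inherit this inequality, so
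$\|d^2w^\epsilon\|\leq K$. Ascoli's theorem, applied to $dw^\epsilon$, shows
that $w$ is $C^{1,1}$.
\end{proof}

Now let $U\subset\Rm^N$ be open, and let $G:U\times\Rm^N\to\Rm$ be a $C^2$
function with $\partial^2_{pp}G$ positive definite. We call a Lipschitz
function $u:\Rm^N\to\Rm$ a sub-solution on the open set $O\subset U$ if
$G(x,du_x)\leq c$ for almost every $x\in O$. The next fact is standard.

\begin{lem}\label{touch}
Let $u$ be a sub-solution on $O$. If a smooth function $P\leq u$ equals $u$ at
$y\in O$, then $G(y,dP_y)\leq c$.
\end{lem}

\begin{proof}
Let $D\subset O$ be a closed ball centred at $y$. By Jensen's inequality and
the uniform continuity of $G$ on compact sets,
$$
G(z,du^\epsilon_z)\leq\int G(z,du_{z-\xi})\,\rho_\epsilon(\xi)\,d\xi
\leq c+o(1)
$$
as $\epsilon\to0$, uniformly in $z\in D$. Take for $z$ a minimum point of
$u^\epsilon-P+|\cdot-y|^2$ on $D$. Then $z\to y$, so for small $\epsilon$ the
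point $z$ is interior and $du^\epsilon_z=dP_z-2(z-y)$. This tends to $dP_y$.
\end{proof}

We come to the main point. The notation $O'\Subset O$ means that the closure
of $O'$ is a compact subset of $O$.

\begin{prop}\label{key}
Fix $\ell>0$ and open sets $O'\Subset O\subset U$. There is $K_0$ such that,
for all $K\geq K_0$ and all $\ell$-Lipschitz sub-solutions $u$ on $O$, the
functions $E_Ku$ and $\breve E_Ku$ are sub-solutions on $O'$.
\end{prop}

\begin{proof}
We treat $E_K$. The case of $\breve E_K$ follows by considering $-u$ and
$G(x,-p)$.

Choose $r>0$ such that the closed $r$-neighbourhood $Q$ of $O'$ lies in $O$.
On the compact set $Q\times\{|p|\leq5\ell\}$ we have $\|d^2G\|\leq C$ and
$\partial^2_{pp}G\geq\theta I$ for some $C,\theta>0$. Take $K_0$ such that all
$K\geq K_0$ satisfy
$$
4\ell/K\leq r\qquad\text{and}\qquad\theta K^2-2CK-C\geq0 .
$$

Set $w=E_Ku$. By Rademacher's theorem, it suffices to prove that
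$G(x,dw_x)\leq c$ at each point $x\in O'$ where $w$ is differentiable.
Consider the paraboloid
$$
P(y):=w(x)+dw_x\cdot(y-x)-K|y-x|^2/2 .
$$
Since $w$ is $K$-semi-convex, $P\leq w\leq u$. Since $w$ is $\ell$-Lipschitz,
\begin{equation}\label{growth}
u(y)-P(y)\geq w(y)-P(y)\geq K|y-x|^2/2-2\ell|y-x| .
\end{equation}
So the contact set $Z:=\{u=P\}$ is a compact subset of the closed ball
$B\subset Q$ of centre $x$ and radius $4\ell/K$.

\emph{The point $x$ lies in the convex hull of $Z$.} Otherwise there is an
affine function $a$ with $a(x)>0$ and $a<0$ on $Z$ (take $a=1$ if $Z$ is
empty). On the closed set $\{a\geq0\}$, the function $u-P$ is positive and
grows quadratically by \eqref{growth}. Hence $\delta a\leq u-P$ on this set
for some $\delta>0$, and the same inequality is obvious where $a<0$. The
$K$-semi-convex function $P+\delta a$ thus lies below $u$, hence below $w$.
This is false at $x$.

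\emph{The function $g(y):=G(y,dP_y)$ is convex on $B$.} Indeed,
$dP_y=dw_x-K(y-x)$ has norm at most $5\ell$ on $B$, so for each unit vector $e$
$$
d^2g(e,e)=\partial^2_{xx}G(e,e)-2K\,\partial^2_{xp}G(e,e)
+K^2\,\partial^2_{pp}G(e,e)\geq\theta K^2-2CK-C\geq0 .
$$

By Lemma \ref{touch}, $g\leq c$ on $Z$. Therefore $G(x,dw_x)=g(x)\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Embed $M$ in some $\Rm^N$. Let $U$ be a tubular neighbourhood of $M$, on which
the nearest point projection $\pi:U\to M$ is a smooth submersion. For
$z\in U$, the covectors $p\circ d\pi_z$ form the orthogonal complement of
$\ker d\pi_z$. So we can define $G$ on $U\times\Rm^N$ by
$$
G(z,\,p\circ d\pi_z+n):=H(\pi(z),p)+|n|^2,
\qquad p\in T^*_{\pi(z)}M,\quad n\in\ker d\pi_z .
$$
The map $(p,n)\mapsto p\circ d\pi_z+n$ is a linear isomorphism depending
smoothly on $z$. Hence $G$ is $C^2$, with positive definite Hessian in its
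second variable. For $x\in M$, the map $d\pi_x$ is the orthogonal projection
onto $T_xM$, so
\begin{equation}\label{restrict}
H(x,q|_{T_xM})\leq G(x,q)\qquad\text{for all }q\in\Rm^N .
\end{equation}

Let $u$ be a sub-solution of (HJ). Choose open sets
$M\subset O''\Subset O'\Subset O\Subset U$ and a smooth function $\chi$,
compactly supported in $U$ and equal to $1$ on $O$. The function
$v:=\chi\cdot(u\circ\pi)$, extended by zero, is $\ell$-Lipschitz on $\Rm^N$
for some $\ell>0$. It is a sub-solution on $O$, by the definition of $G$ and
because the preimage of a null set under a submersion is null. Set
$$
w_K:=E_K\breve E_Kv .
$$
By Lemma \ref{env} applied to $-v$, the function $\breve E_Kv$ is
$\ell$-Lipschitz and $K$-semi-concave, and lies between $v$ and
$v+\ell^2/(2K)$. By the same lemma, $w_K$ is then $C^{1,1}$, and
$|w_K-v|\leq\ell^2/(2K)$. For large $K$, Proposition \ref{key} shows that
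$\breve E_Kv$ is a sub-solution on $O'$, and then that $w_K$ is a sub-solution
on $O''$. As $dw_K$ is continuous, $G(x,dw_K(x))\leq c$ holds at every point
of $O''$. By \eqref{restrict}, the restrictions $w_K|_M$ are $C^{1,1}$
sub-solutions of (HJ). They converge uniformly to $u$ as $K\to\infty$.
\end{proof}

The functions $w_K$ were built without reference to $H$ or $c$. So the same
argument gives:

\begin{cor}
Let $H_1,\dots,H_k$ be Tonelli Hamiltonians, not necessarily commuting. Every
common sub-solution of the equations $H_i(x,du_x)=c_i$ is a uniform limit of
common $C^{1,1}$ sub-solutions.
\end{cor}

\section{The Aubry set}\label{sec:aubry}

We now take $c=\alpha(H)$ and deduce Theorem B. The argument is that of
\cite{B07}. The one change is that the following classical fact, obtained
there from the Lax-Oleinik semi-groups, is checked directly. We denote the
Hamiltonian flow by $\psi_t$.

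\begin{lem}\label{graph}
If $u$ is $C^{1,1}$ on $M$ and $|t|$ is small, then
$\psi_t(\Gamma_u)=\Gamma_{u_t}$ for some $C^1$ function $u_t$.
\end{lem}

\begin{proof}
Let $X_t(x)\in M$ be the base point of $\psi_t(x,du_x)$. As $t\to0$, the map
$\psi_t$ tends to the identity in $C^1$ on compact sets. Since $du$ is
Lipschitz, $X_t-\mathrm{id}$ tends to zero in Lipschitz norm, in charts. For
small $|t|$, the map $X_t$ is therefore a bi-Lipschitz homeomorphism of $M$,
and $\psi_t(\Gamma_u)$ is the graph of a Lipschitz $1$-form $\eta$. By
Hamilton's equations, the Liouville form $\lambda$ satisfies
$$
\psi_t^*\lambda-\lambda=d\int_0^t(p\cdot\partial_pH-H)\circ\psi_s\,ds .
$$
As $\lambda$ has integral zero along the Lipschitz loops of $\Gamma_u$, the
same holds along those of $\psi_t(\Gamma_u)$. So $\eta$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem B]
The set $\mS$ of $C^1$ critical sub-solutions is convex, and it is not empty
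by Theorem A. The compact set
$$
\tilde\mA:=H^{-1}(c)\cap\bigcap_{v\in\mS}\Gamma_v
$$
satisfies condition (2). If $x\notin\mA$, then $H(x,dv_x)<c$ for some
$v\in\mS$. This is clear if all elements of $\mS$ have the same differential
at $x$. If two of them do not, their mean works, by strict convexity.

Choose a sequence $v_n\in\mS$ such that the open sets $\{H(x,dv_n(x))<c\}$
cover $M\setminus\mA$, and weights $a_n>0$ with $\sum a_n=1$ and
$\sum a_n\|v_n\|_{C^1}<\infty$. For $v=\sum a_nv_n$, the continuous function
$c-H(x,dv_x)$ is non-negative on $M$ and positive off $\mA$. A series of small
bump functions gives a smooth $V$ below it with the same two properties. So
$v$ is strict on $M\setminus\mA$, and the Addendum provides a function $u$ as
in condition (3).

Conditions (2) and (3) imply
$$
\tilde\mA=\Gamma_u\cap H^{-1}(c).
$$
This set is not empty, since otherwise $u$ would be a sub-solution at a level
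below $\alpha(H)$. The equality also shows that a subset of $H^{-1}(c)$
satisfying conditions (2) and (3) contains every subset of $H^{-1}(c)$
satisfying condition (2), which gives uniqueness.

Finally, let $|t|$ be small. The function $u_{-t}$ of Lemma \ref{graph}
belongs to $\mS$, because the flow preserves $H$. Hence
$\tilde\mA\subset\psi_{-t}(\Gamma_u)$, and
$\psi_t(\tilde\mA)\subset\Gamma_u\cap H^{-1}(c)=\tilde\mA$. This holds for
both signs of $t$, so condition (1) follows.
\end{proof}

\appendix
\section{Examples}\label{sec:ex}

On $M=\Rm/\mathbb Z$, consider, for an integer $m\geq1$,
$$
H_m(x,p)=(p+b_m)^{2m}-\sin^2(\pi x),
\qquad b_m=\int_0^1|\sin(\pi x)|^{1/m}dx .
$$
A sub-solution at level $0$ satisfies $u'\leq|\sin(\pi x)|^{1/m}-b_m$ almost
everywhere. Both sides have mean zero, so the sub-solutions are exactly the
primitives of the right-hand side.

For $m=1$ this is, up to normalization, the example of \cite{B07}: the
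Hamiltonian is Tonelli, and the sub-solutions are $C^{1,1}$ but not $C^2$. For
$m=2$ the Hamiltonian is still smooth, superlinear and strictly convex in $p$,
but $\partial^2_{pp}H_2$ vanishes at $p=-b_2$, and no sub-solution is
$C^{1,1}$. So the condition $\theta>0$ used in Proposition \ref{key} cannot be
weakened to strict convexity.

\end{document}
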